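# Persuading Stable Matching in Private

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matchmaker who knows the state of the world can use private signals to make a matching stable. Shaki, Gan and Kraus (2025) proved that doing so optimally is NP-hard, and left open what happens when agents communicate or when the matching is hidden. We determine the exact complexity of their problem and take up both questions. Optimal private persuasion is EXP-complete, whether the matching is announced or hidden and whether or not partners share their signals. Even deciding whether one given matching can be stabilized is EXP-complete, so no polynomial-time algorithm exists, unconditionally. The picture reverses when any two agents may negotiate by an arbitrary protocol, with an arbitrarily small cost of switching partners. We characterize the outcomes the matchmaker can then implement by linear conditions on pairs of agents, which can be checked in polynomial time with any number of worlds and agent types. The characterization is exact for announced matchings, and extends to hidden matchings when no option on one side of the market is dominated. In a random market with $\Theta(\log n)$ worlds, it shows that private signals stabilize all $n!$ matchings, while public signals stabilize at most $2^{O(n)}$.

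## 1 Introduction

In Bayesian persuasion (Kamenica and Gentzkow, 2011), an informed principal commits to a signaling policy in order to influence what others do. Shaki, Gan and Kraus (2025) brought this framework to the stable matching problem of Gale and Shapley (1962). The agents' values depend on a world that only the principal observes. She sends signals and selects a matching, which must be stable under the resulting beliefs.

For private signals, they gave an efficient algorithm when there are few agent types and proved NP-hardness with two worlds. The exact complexity of the general problem remained open. They also asked about two further settings. In one, matched agents communicate their signals. In the other, each agent learns only her own partner, which may call for a new notion of stability.

| Agents | Stabilizing a given matching | Optimal policy |
|---|---|---|
| silent, or sharing with partners | EXP-complete (Thm. 3.1) | EXP-complete and inapproximable (Thm. 3.1) |
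| negotiating in pairs | P (Thms. 4.4, 5.1) | P over a given list of matchings; NP-complete in general (Thm. 5.1) |

*Table 1: Summary of results. The first row holds for announced and for hidden matchings. The second row is for announced matchings; see Theorems 4.5 and 5.1 for hidden ones.*

**Motivation.** A student and a school who consider leaving a centralized match will talk before they do. Each learns something from the other's words, and from the other's willingness to deviate. A platform therefore needs to know which matchings survive such conversations. Communication might seem to make its task harder, since signals now leak. Computationally, we find the opposite.

### 1.1 Challenges and Contributions

- **Exact complexity.** A silent agent's single belief must deter her from many potential partners at once. We show that this lets a signal encode the configuration of a machine, and lets stability enforce exponentially many flow constraints. The resulting EXP-hardness survives small perturbations of the values, so it is not caused by ties.

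- **A characterization for negotiating agents.** When agents negotiate, signals can no longer be merged into one recommendation per agent, and the usual revelation principle does not apply. We show that the principal can nevertheless treat each pair separately. She makes each potential deal unravel through adverse selection, in a way that reveals almost nothing to the other pairs. Every unraveling needs a starting point, and we identify exactly when one exists.

- **Efficient algorithms.** The characterization gives a linear program of polynomial size for the best policy over any list of candidate matchings. In random markets, stability costs the principal nothing if her utilities do not depend on the world.

### 1.2 Related Work

The closest work is that of Shaki, Gan and Kraus (2025), whose model we use. Hssaine and Banerjee (2018) study signaling for team formation. Private persuasion without externalities is studied by Dughmi and Xu (2017) and Arieli and Babichenko (2019). Cheval et al. (2025) prove PSPACE-hardness for another problem with exponentially many recommendations, optimal normal-form correlated equilibrium in extensive-form games. Our reduction starts from the interactive proofs of Fortnow and Lund (1993).

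Our notion of a blocking deal is a randomized, pairwise form of the objections in Wilson's (1978) fine core. Dutta and Vohra (2005) study objections that must also be incentive compatible. For stability under incomplete information, see Chakraborty, Citanna and Ostrovsky (2010), Liu et al. (2014), and Arnosti, Immorlica and Lucier (2015).

Three ingredients of Section 4 come from earlier work. For a single deal between two agents, Carroll (2016) uses public signals that mark the deal as bad for one agent or the other; we call this a split. Unraveling along consecutive integer signals goes back to Rubinstein's (1989) email game, and is a standard tool in information design (Morris, Oyama and Takahashi, 2024). Secret sharing is used in persuasion by Babichenko et al. (2022). What is new here is the simultaneous unraveling of all overlapping pairs, together with the exact condition under which it is possible.

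## 2 Preliminaries

There are two sets $A$ and $B$ of $n$ agents each, and a finite set $\Omega$ of worlds with a full-support prior $\mu$. Agent $x$ has value $v_x(y\mid\omega)$ for each agent $y$ on the other side. The principal's utility for a perfect matching $M$ is $u(M\mid\omega)=\sum_{(a,b)\in M}u(a,b\mid\omega)$. All inputs are rational. A *pair* consists of one agent from each side. The *gain* of $x$ from switching to $y$ is
$$\Delta_{xy}(\omega,M)=v_x(y\mid\omega)-v_x(M(x)\mid\omega).$$

In each world, a *policy* draws a matching $M$ and a private signal $g_x$ for each agent, from finite or countable sets. Its *outcome* is the joint distribution $\rho$ of $(\omega,M)$. The *type* $t_x$ of an agent is everything she observes. It is $(g_x,M)$ if the matching is *announced*, and $(g_x,M(x))$ if it is *hidden*. If *partners share signals*, it also includes $g_{M(x)}$. This gives four variants.

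### 2.1 Silent Agents

**Definition 2.1 (Stable policy).** A policy is *$\varepsilon$-stable* if for every pair $\{x,y\}$, with probability one, $\mathbb E[\Delta_{xy}\mid t_x]\le\varepsilon$ or $\mathbb E[\Delta_{yx}\mid t_y]\le\varepsilon$. It is *stable* if this holds for $\varepsilon=0$.

With announced matchings and no sharing, this is the private persuasion model of Shaki, Gan and Kraus.

### 2.2 Negotiating Agents

Now let the two agents of any pair communicate. Here we use the two variants without partner sharing. Whatever protocol the agents follow, it determines a probability of switching as a function of their two types.

**Definition 2.2 (Negotiation-proof policy).** A *deal* for $\{x,y\}$ is a function $\varphi(t_x,t_y)\in[0,1]$. A type $t_x$ *takes part* in it if $\mathbb E[\varphi\mid t_x]>0$. The deal *$\varepsilon$-blocks* if $\mathbb E[\varphi]>0$ and every type $t_x$ that takes part satisfies
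$$\mathbb E[\varphi\cdot(\Delta_{xy}-\varepsilon)\mid t_x]>0,$$
and likewise for $y$. A policy is *$\varepsilon$-negotiation-proof* if no deal $\varepsilon$-blocks. An outcome is *implementable* if, for every $\varepsilon>0$, it is the outcome of such a policy.

This is a demanding requirement. Suppose switching costs more than $\varepsilon$ and either agent may refuse. Then no switch occurs in any equilibrium of any bilateral protocol, even with a mediator or with verifiable signals. Every stable public policy is $0$-negotiation-proof.

A *cell* of $\{x,y\}$ is a pair of types $(t_x,t_y)$ of positive probability. A policy is *pooling-proof* if, conditional on any cell, one of the two agents has expected gain at most $0$. This weaker notion excludes only the deals in which both agents disclose everything.

## 3 Private Signals for Silent Agents

**Theorem 3.1.** *In each of the four variants, it is EXP-complete to decide whether some stable policy attains a given utility.*

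*Moreover, for every language $L\in\mathrm{EXP}$, one can map an input $z$ in polynomial time to a market with $u(M\mid\omega)\in\{0,1\}$, a matching $M^*$ and a number $K$ such that, in all four variants:*

1. *if $z\in L$, some stable policy always selects $M^*$ and has utility $1$;*
2. *if $z\notin L$, every $\varepsilon$-stable policy with $0\le\varepsilon<1$ has utility at most $K\varepsilon$.*

By the time hierarchy theorem, no polynomial-time algorithm can tell optimum $1$ from optimum $0$. The theorem follows from Lemmas 3.2–3.4.

**Lemma 3.2.** *The optimum can be computed in exponential time.*

*Proof.* Given a stable policy, replace $g_x$ by the set $S_x=\{y:\mathbb E[\Delta_{xy}\mid t_x]\le0\}$. Each new type is a function of the old type. In the sharing variants this holds because partners have the same information. The inequalities defining $S_x$ therefore survive by averaging.

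The optimum is thus the value of a linear program. Its variables are the probabilities of the tuples $(\omega,M,(S_x)_x)$ in which every pair $\{x,y\}$ has $y\in S_x$ or $x\in S_y$. Its constraints fix the marginal $\mu$ and require $\mathbb E[\Delta_{xy}\mathbf 1\{t_x=t\}]\le0$ for every type $t$ and every $y\in S_x$. The program has exponential size. ∎

### 3.1 The Reduction

Fortnow and Lund (1993) prove that every language in EXP has a public-coin interactive proof whose verifier uses polynomial space and exponential time. We take completeness $2/3$ and soundness $1/3$, and view the protocol on input $z$ as a game.

A *state* $s\in\{0,1\}^\ell$ records the verifier's configuration and a clock $c(s)\in\{0,\dots,T-1\}$. Here $T$ is a power of two exceeding the running time, and $\ell$ is polynomial in $|z|$. At each step the prover chooses a bit $\xi$, a fair coin $r$ is tossed, and the state becomes $\mathrm{next}(s,\xi,r)$. The clock increases by one, except that every state with clock $T-1$ leads to the initial state $s_0$. Halted and invalid configurations idle.

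Let $F$ be the set of accepting states with clock $T-1$. Both $\mathrm{next}$ and $F$ have polynomial-size circuits that can be constructed in polynomial time. Let $V(s)$ be the maximum probability, starting from $s$, of being in $F$ when the clock first shows $T-1$. Then $V(s_0)\ge2/3$ if $z\in L$, and $V(s_0)\le1/3$ otherwise.

**Variables and clauses.** There are four *main worlds*, $W=\{\circ,0,1,\star\}$. Side $A$ contains an agent $x_1$, an agent $x_2$ who holds the bits of a state $s$, and an agent $x_3$ who holds the bits of a move $\tau=(s',\xi)$. We want to enforce
$$s=s'\ \text{ in world }\circ,\qquad s=\mathrm{next}(\tau,r)\ \text{ in world }r\in\{0,1\},\qquad s\in F\ \text{ in world }\star. \tag{1}$$

For each $w\in W$, construct a 3-CNF formula $\Phi_w$ with auxiliary variables that can be satisfied exactly when the condition for $w$ holds. Each auxiliary variable is held by a new agent in $A$. By first copying the bits of $s$ and $\tau$ to auxiliary variables, we ensure that the variables of any clause have distinct holders. Each clause is an agent in $B$.

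**Registers and worlds.** Each variable is a *register* with options $\{0,1\}$. It is owned by its holder and is *active* in all main worlds. Each clause of $\Phi_w$ is a register whose options are its literals. It is owned by the clause agent and is active only in $w$. Let $R$ be the number of registers.

For each register $i$ and option $j$, add a *side world* $\omega_{ij}$. If $i$ has $k$ options, define
$$D_{ij}(\omega)=\begin{cases}1&\text{if $i$ is active in }\omega,\\ k-1&\text{if }\omega=\omega_{ij},\\ -1&\text{if }\omega=\omega_{il}\text{ for some }l\ne j,\\ 0&\text{otherwise.}\end{cases}$$
The average of $D_{ij}$ over $j$ is the indicator that $i$ is active.

Each side world has prior probability equal to $\mu(W)$. Within $W$, the probabilities of $\circ,0,1,\star$ are proportional to $1,\frac12,\frac12,\frac2{3T}$. Put $\gamma=\mu(\circ)/(3T)$, so that $\mu(\star)=2\gamma$.

**Values.** Write $\chi_w$ for the indicator of world $w$.

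- Let $j$ be a literal of clause $C$, on a variable $i$ held by $x$. Then $C$ values $x$ at $D_{Cj}$, and $x$ values $C$ at $D_{ib}$, where $b$ is the bit that falsifies $j$.

- Add five *guards* to $B$. Guard 1 watches $x_1$, guards 2 and 3 watch $x_2$, and guards 4 and 5 watch $x_3$. Guard $k$ values the agent she watches at $1$. That agent values her at $G_k$, where
$$G_1=\gamma+\frac{\chi_\circ}{3T}-\chi_\star,\quad G_2=\chi_\circ-\chi_0-\chi_1,\quad G_3=\chi_\star-\chi_\circ,\quad G_4=\chi_0-\frac{\chi_\circ}2,\quad G_5=\chi_1-\frac{\chi_\circ}2.$$

- Give every agent $x$ introduced so far a *dummy* $\bar x$ on the other side. Agent $x$ values $\bar x$ at $0$, and $\bar x$ values $x$ at $1$. The matching $M^*$ pairs each $x$ with $\bar x$.

- List the non-dummy agents of $A$ cyclically as $x_1,x_2,x_3,\dots$. Agent $x_i$ values $\bar x_{i+1}$ at $1$, and $\bar x_{i+1}$ values $x_i$ at $0$.

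All other values are $-1$. The principal gets $1$ for the pair $(x_1,\bar x_1)$ and $0$ for every other pair.

### 3.2 Correctness of the Reduction

**Lemma 3.3.** *If $z\in L$, some stable policy always selects $M^*$.*

*Proof.* Fix an optimal prover strategy $\xi(\cdot)$ that depends only on the state. Let $\pi$ be the distribution of the state at a uniformly random time in $\{0,\dots,T-1\}$. Since the game restarts, $\pi$ is stationary. Also $\pi(F)\ge2/(3T)$.

In worlds $\circ,0,1$, draw $s'\sim\pi$, put $\tau=(s',\xi(s'))$, and define $s$ by (1). In world $\star$, draw $s\sim\pi(\cdot\mid F)$ and fix $\tau$ arbitrarily. In each main world $w$, extend these bits to an assignment of all variables that satisfies $\Phi_w$. Tell each holder the values of her variables. Tell each clause of $\Phi_w$ one of its true literals, and tell the other clauses "off".

In side world $\omega_{ij}$, tell "off" to all register owners except the owner of $i$. To that owner, send each signal $g$ that sets $i$ to $j$, with
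$$\mathbb P(\omega_{ij},g)=\mathbb P(W,g).$$
This is possible because $\mu(\omega_{ij})=\mu(W)$. With the remaining probability, tell her "idle". Agent $x_1$, the guards and the dummies never receive information.

An agent who is told "off" knows that $D_{ij}=0$ for all her registers. If a signal $g$ sets register $i$ to $j$, then for every $l\neq j$,
$$\mathbb E[D_{il}\mathbf 1_g]=\mathbb P(W,g)-\mathbb P(\omega_{ij},g)=0.$$

Consider a clause and the holder of one of its variables. Unless the clause is active, one of them is told "off". If it is active and was told another literal, its expected gain is $0$. If it was told this literal, the literal is true, so the holder's expected gain is $0$. The pair never blocks.

For the guards, $\mathbb E[G_1]=0$. For the signals $s$ and $\tau$,
$$\mathbb P(\circ,s)=\mathbb P(0,s)+\mathbb P(1,s),\qquad \mathbb P(\star,s)\le\mu(\circ)\pi(s)=\mathbb P(\circ,s),\qquad \mathbb P(r,\tau)=\tfrac12\mathbb P(\circ,\tau).$$
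Moreover, $G_2,\dots,G_5$ vanish in side worlds. So no agent ever strictly prefers her guard.

Every remaining pair contains a dummy, who has her favorite partner, or consists of two agents who value each other at $-1$. Finally, the matching is constant and the dummies are uninformed with world-independent values. The policy is therefore stable in all four variants. ∎

**Lemma 3.4.** *If $z\notin L$, every $\varepsilon$-stable policy with $0\le\varepsilon<1$ has utility at most $(8+3R)\varepsilon/\gamma$.*

*Proof.* Let $E$ be the event $M(x_1)=\bar x_1$. The utility is $\mathbb P(E)$.

If $M(x_i)=\bar x_i$ but $M(x_{i+1})\ne\bar x_{i+1}$, then $x_i$ and $\bar x_{i+1}$ both gain $1$ from switching. Hence, almost surely, either all the $x_i$ are matched to their dummies or none is. In particular, each $x_i$ knows whether $E$ occurs. On $E$, every clause and guard is matched to a dummy, whom she values at most $0$.

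*Decoding.* Assign to each register $i$ an option $j$ maximizing $\mathbb E[D_{ij}\mid t]$, where $t$ is its owner's type. This defines $s$ as a function of the type of $x_2$, and $\tau$ as a function of the type of $x_3$.

Call $i$ *faulty* if it is active in the realized world and this maximum is at most $\varepsilon$. Averaging over $j$ shows that a type whose maximum is at most $\varepsilon$ has $\mathbb P(i\text{ active}\mid t)\le\varepsilon$. So some register is faulty with probability at most $R\varepsilon$.

Suppose that $E$ occurs in a main world $w$ and no register is faulty. Then the literal assigned to each clause of $\Phi_w$ is true. Otherwise, the clause and the holder of that literal's variable would both expect to gain more than $\varepsilon$. Thus (1) holds.

*A potential.* Put $h(s)=V(s)+c(s)/(3T)\in[0,2]$. For every state $s$ and bit $\xi$,
$$h(s)-\tfrac12\sum_{r}h(\mathrm{next}(s,\xi,r))\ \ge\ \mathbf 1_F(s)-\frac1{3T}. \tag{2}$$
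If $c(s)<T-1$, this follows from the definition of $V$. If $c(s)=T-1$, it follows from $V(s)=\mathbf 1_F(s)$ and $h(s_0)\le1/3$.

Define
$$Z=G_1+h(s)\,G_2+\mathbf 1_F(s)\,G_3+h(\mathrm{next}(\tau,0))\,G_4+h(\mathrm{next}(\tau,1))\,G_5 .$$
On $E$, each guard gains at least $1$ from switching to the agent she watches. That agent's conditional expectation of $G_k$ is therefore at most $\varepsilon$. Both $\mathbf 1_E$ and the nonnegative coefficient of $G_k$ are functions of her type. Hence $\mathbb E[Z\mathbf 1_E]\le(1+2+1+2+2)\varepsilon=8\varepsilon$.

In side worlds, $Z=\gamma$. Whenever (1) holds, $Z=\gamma$ in worlds $0,1,\star$, and $Z\ge\gamma$ in world $\circ$ by (2). In all cases $Z\ge\gamma-3$. Therefore
$$\gamma\,\mathbb P(E)-3R\varepsilon\ \le\ \mathbb E[Z\mathbf 1_E]\ \le\ 8\varepsilon.\qquad∎$$

**Perturbations.** Put $\varepsilon=2^{-n}/(2K)$, which has polynomially many bits. Raise every $v_x(M^*(x)\mid\omega)$ by $\varepsilon$, and then perturb all values arbitrarily by at most $\varepsilon/2$. The policy of Lemma 3.3 remains stable, and every stable policy of the new market is $2\varepsilon$-stable in the original one. So throughout this neighborhood, the optimum is $1$ if $z\in L$ and at most $2^{-n}$ otherwise.

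For $L\in\mathrm{PSPACE}$, the protocol of Shamir (1992) makes $T$ and $K$ polynomial. The problem is thus PSPACE-hard even with an inverse-polynomial tolerance in stability.

## 4 Structure of Policies for Negotiating Agents

### 4.1 Splits

**Definition 4.1 (Split).** A vector $p\in\mathbb R_+^\Omega$ *splits* for $\{x,y\}$ at $M$ if $p=\alpha+\beta$ for some $\alpha,\beta\ge0$ with
$$\alpha\cdot\Delta_{xy}(\cdot,M)\le0\qquad\text{and}\qquad\beta\cdot\Delta_{yx}(\cdot,M)\le0.$$
With announced matchings, $\rho$ *splits* if $\rho(\cdot,M)$ splits for every pair and every $M$. With hidden matchings, $\rho$ *splits* if $\rho(\cdot,\,M(x)=m,\,M(y)=m')$ splits for every pair $\{x,y\}$ and all partners $m,m'$. In the hidden case, the two gains depend on $M$ only through $m$ and $m'$.

By the minimax theorem, $p$ splits if and only if
$$\sum_\omega p(\omega)\min\{\lambda\Delta_{xy}(\omega,M),\,(1-\lambda)\Delta_{yx}(\omega,M)\}\le0\qquad\text{for all }\lambda\in[0,1].$$

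We read a split as a random assignment of *blame*. Given $(\omega,M)$, agent $x$ is blamed with probability $\alpha(\omega)/p(\omega)$, and otherwise $y$ is blamed. Conditional on being blamed and on what the two agents see of the matching, an agent has expected gain at most $0$.

**Proposition 4.2.** *With announced or hidden matchings, an outcome is induced by a pooling-proof policy if and only if it splits. Signals of $n$ bits suffice.*

*Proof.* For necessity, assign each cell to an agent whose expected gain in it is at most $0$. Adding up the cells assigned to each agent gives the splits.

For sufficiency, draw the blame independently for each pair, given $(\omega,M)$. Give the pair's agent in $A$ a fresh fair bit. Give the agent in $B$ the same bit if she is blamed, and its complement otherwise. By pooling, two agents learn who is blamed in their own pair. All their other bits are independent noise. ∎

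### 4.2 Anchors

The policy above need not be negotiation-proof, since two agents may agree to switch without disclosing anything. To prevent this, some type must be unwilling to switch on her own information. That type must also be kept from making deals with everyone else.

**Definition 4.3 (Anchor).** An *anchor* for a pair at $M$ is a member $x$ of the pair together with a belief $q$, such that:

- $q\cdot\Delta_{xy}(\cdot,M)\le0$, where $y$ is the other member; and
- $q$ splits for $\{x,z\}$ at $M$, for every $z$ on the other side from $x$.

The matching $M$ is *anchored in* $\Omega'\subseteq\Omega$ if every pair has an anchor whose belief is supported in $\Omega'$.

**Example 1.** There are two equally likely worlds. Fix a matching in which $a'$ is matched to $b'$, and $a$ is not matched to $b$. Let
$$\Delta_{ab}=(-1,3),\quad\Delta_{ba}=(3,-1),\quad\Delta_{ab'}=(1,-2),\quad\Delta_{ba'}=(-2,1),\quad\Delta_{b'a}=\Delta_{a'b}=(1,1),$$
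and let all other gains be nonpositive. The prior splits for every pair. However, an anchor for $\{a,b\}$ with member $a$ needs both $q(\omega_2)\le1/4$ and $q(\omega_2)\ge1/3$. Member $b$ fails symmetrically. So splits do not imply anchors.

Together, the two conditions are all that is needed.

**Theorem 4.4.** *With announced matchings, an outcome $\rho$ is implementable if and only if it splits and every matching $M$ that it uses is anchored in the support of $\rho(\cdot,M)$.*

For hidden matchings, say that side $A$ has *no dominated options* if, for all $a\in A$ and $b\in B$, some belief makes $b$ a favorite partner of $a$.

**Theorem 4.5.** *Suppose that matchings are hidden and side $A$ has no dominated options. Then $\rho$ is a limit of outcomes of $\varepsilon$-negotiation-proof policies, with $\varepsilon\to0$, if and only if it splits.*

The proofs use the following criterion.

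**Lemma 4.6.** *Suppose that, for each pair, the types of its two agents are given ranks in a well-ordered set. Suppose that in every cell the two ranks differ, and the lower-ranked agent has conditional expected gain at most $\varepsilon$. Then the policy is $\varepsilon$-negotiation-proof.*

*Proof.* Given a deal with $\mathbb E[\varphi]>0$, choose a type of minimum rank among those that take part. It is the lower-ranked type in each of its cells with $\varphi>0$. Since $\varphi$ is constant on cells, this type violates the inequality in Definition 2.2. ∎

### 4.3 Unraveling All Pairs at Once

Scale the values so that all gains lie in $[-1,1]$. We will work with unnormalized measures and use one elementary fact repeatedly:

> **(R)** Multiplying a measure pointwise by factors in $[e^{-\kappa},e^\kappa]$ changes any average gain by at most $e^{2\kappa}-1$.

**Lemma 4.7.** *Let matchings be hidden, and let $\rho$ be a distribution of $(\omega,M)$ that splits. Suppose each pair $f$ has a designated member, its* source*, with the following property. Write $f=\{x,y\}$ with source $x$. For every partner $m$ that $x$ has under $\rho$, there are a belief $q=q_{m,f}$ and decompositions $q=\alpha_z+\beta_z$, one for each $z$ on the other side, such that:*

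- *$q=\alpha_z+\beta_z$ is a split for $\{x,z\}$ at every matching used by $\rho$ with $M(x)=m$; and*
- *$\beta_y=0$.*

*Then for every $\varepsilon>0$ and all sufficiently small $\delta>0$, there is a finite measure $\nu$ on worlds, matchings and types that satisfies the ranking condition of Lemma 4.6. Its marginal on $(\omega,M)$ is $\rho$ plus a measure of mass $O(\delta)$. The added mass uses only matchings used by $\rho$ and worlds in the supports of the beliefs $q_{m,f}$.*

*Proof.* Choose $\eta>0$ with $e^{4n\eta}-1\le\varepsilon/2$. Let $w$ be the distribution on $\{0,1,2,\dots\}$ with $w_j\propto e^{-\eta|j-N|}$, where $N\ge1$ is large enough that $w_0\le\delta^3$. Below, $C$ denotes constants that may depend on the market, $\rho$, the decompositions and $\eta$, but not on $\delta$ or $N$. Note that $w_N,w_{N+1}\ge1/C$.

**The base measure $\nu_0$.** Draw $(\omega,M)\sim\rho$. Independently for each pair $e$, draw the blame and an independent level $j_e\sim w$. Each member of $e$ receives a *number* for $e$. The non-source receives $j_e$. The source receives $j_e$ if she is blamed, and $j_e+1$ otherwise.

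Every number is called *admissible*, except a $0$ received by the source. If all of an agent's numbers are admissible, her type is *regular*, and consists of her partner and her $n$ numbers. Otherwise her type is *special*. It is then $(m,f)$, where $m$ is her partner and $f$ is the first pair, in a fixed order, for which her number is inadmissible.

An agent is special with probability at most $n\delta^3$. We also have:

> **(F)** Given $(\omega,M)$, the draws for different pairs are independent. For each pair, each of its members receives any given admissible number $k$ with probability between $e^{-\eta}w_k$ and $e^{\eta}w_k$.

**Ranks.** Fix a pair $e=\{x,z\}$. A regular type with number $k$ for $e$ has rank $2k$ if she is the source of $e$, and $2k+1$ otherwise. Thus, under $\nu_0$, the lower of two regular types is the blamed one.

A special type $(m,f)$ of $x$ is ranked according to the decomposition $q_{m,f}=\alpha_z+\beta_z$. Its rank is $-1$ if $\beta_z=0$, is $\infty$ if $\alpha_z=0$, and is $2N+\frac32$ otherwise. Ties between the two agents are broken by placing the agent in $A$ lower.

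**Anchor measures.** For each special type $s=(m,f)$ of an agent $x$, define a probability measure $\nu_s$ as follows.

1. Draw a matching and numbers from $\nu_0$ conditioned on $M(x)=m$. Discard the world of this draw, and *overwrite* the type of $x$ with $s$.
2. Independently draw the actual world $\omega\sim q=q_{m,f}$.
3. Independently for each $z$ on the other side, replace her number for $\{x,z\}$ by a fresh sample from $w$. With probability $\alpha_z(\omega)/q(\omega)$, condition the sample on being admissible and ranking above $s$. Otherwise, condition it on being admissible and ranking below $s$.

All agents other than $x$ then form their types as before. Each conditioning set that is used in step 3 contains $N$ or $N+1$, so it has $w$-probability at least $1/C$.

**Measures for two special types.** Let $s$ and $t$ be special types of agents $x$ and $z$ on opposite sides, whose two partners occur together under $\rho$. Define $\nu_{s,t}$ by drawing from $\nu_0$ conditioned on these partners and overwriting the two types with $s$ and $t$. Then redraw the world independently, from a belief under which the lower-ranked of the two has gain at most $0$.

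Such a belief exists. Say $s$ is lower. If its rank is finite, normalize its vector $\alpha_z$, which is nonzero. Otherwise $t$ also has rank $\infty$. The decomposition for $t$ then places all the blame on $x$, so we can use the belief of $t$.

Finally, put
$$\nu=\nu_0+\delta\sum_s\nu_s+\delta^2\sum_{s,t}\nu_{s,t}.$$
The number of summands does not depend on $\delta$, so the marginal is as claimed. We also have:

> **(D)** Under each $\nu_s$ or $\nu_{s,t}$, the joint distribution of $M$ and the types that are not overwritten is pointwise at most $C$ times its distribution under $\nu_0$.

Indeed, conditioning on partners costs a constant factor. A fresh number takes an admissible value $k$ with probability at most $Cw_k$. By (F), the number it replaces takes that value with probability at least $e^{-\eta}w_k$, given the discarded world, the matching and the draws for all other pairs. The only other number in that pair belongs to the overwritten agent.

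**Checking the cells.** Fix a pair $e=\{x,z\}$ and a cell $(s,t)$. We divide its mass into a *good part* and a *remainder*. In the good part, the lower-ranked agent's average gain is at most $\varepsilon/2$. The remainder has at most $C\delta$ times the mass of the good part. For small $\delta$, this proves the lemma.

*Case 1: both types are regular.* The good part is the contribution of $\nu_0$. The two numbers for $e$ determine its level and its blame. Conditional on these and on the two partners, the blamed agent has expected gain at most $0$. By (F), each of the other $2n-2$ numbers reweights this distribution by a constant times a factor in $[e^{-\eta},e^\eta]$. So (R) gives the bound on the gain. By (D), the remainder is at most $C\delta\,\nu_0(s,t)$.

*Case 2: $s=(m,f)$ is a special type of $x$, and $t$ is regular.* Put $\Lambda=\nu_0(M(x)=m,\ t_z=t)$.

Under $\nu_s$, the distribution of the world in this cell is proportional to $\alpha_z$ if $t$ ranks above $s$, and to $\beta_z$ otherwise. The relevant vector is nonzero by the choice of ranks. In both cases, the lower-ranked agent has average gain at most $0$. The fresh sample equals the number $k$ prescribed by $t$ with probability at least $w_k/C$. Together with (F), this gives $\nu_s(s,t)\ge\Lambda/C$. We include $\delta\nu_s$ in the good part, which therefore has mass at least $\delta\Lambda/C$.

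By (D), the measures with coefficient $\delta^2$ contribute at most $C\delta^2\Lambda$ in total. The other anchor measures contribute only if they overwrite neither $x$ nor $z$, and so contribute at most $C\delta\,\nu_0(s,t)$. It remains to account for $\nu_0$.

- If $e\ne f$, then $z\notin f$, so $j_f$ is independent of $(M,t_z)$. Type $s$ requires $j_f=0$. Hence $\nu_0(s,t)\le\delta^3\Lambda$, and we put this contribution in the remainder.

- If $e=f$, then $s$ has rank $-1$, and under $\nu_0$ it occurs only when $x$ is blamed in $e$. As in Case 1, the other numbers of $z$ contribute $n-1$ factors covered by (F). One more factor is the probability, given $(\omega,M)$, that $x$ has no inadmissible number in an earlier pair. It lies in $[1-n\delta^3,1]\subseteq[e^{-\eta},1]$. By (R), we can put this contribution in the good part.

Either way, the remainder is small enough. The case with the two agents exchanged is symmetric.

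*Case 3: both types are special.* The good part is $\delta^2\nu_{s,t}$, of mass $\delta^2$. Any other summand that contributes to the cell leaves at least one of $x,z$ not overwritten. By (D), that agent is special with probability at most $C\delta^3$. So the remainder is at most $C\delta^3$. ∎

### 4.4 Proofs of the Characterizations

Say that a vector *$\varepsilon$-splits* if it splits after $\varepsilon$ is subtracted from all gains. Define $\varepsilon$-anchors in the same way. By compactness, limits of $\varepsilon$-splits and $\varepsilon$-anchors as $\varepsilon\to0$ are splits and anchors.

*Proof of Theorem 4.4.* Consider an $\varepsilon$-negotiation-proof policy with outcome $\rho$. The indicator of a single cell is a deal. So in every cell, some agent has expected gain at most $\varepsilon$. As in Proposition 4.2, $\rho$ therefore $\varepsilon$-splits.

Now fix a matching $M$ that $\rho$ uses and a pair. The deal "switch whenever the matching is $M$" does not block. Hence one member $x$ has a type $t$, with matching $M$, whose expected gain is at most $\varepsilon$. Its belief $q$ is supported in the support of $\rho(\cdot,M)$. For every $z$, the belief $q$ is a mixture of the beliefs in the cells $(t,t_z)$, so it $\varepsilon$-splits for $\{x,z\}$. Thus $(x,q)$ is an $\varepsilon$-anchor. Letting $\varepsilon\to0$ proves necessity.

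For sufficiency, apply Lemma 4.7 with tolerance $\varepsilon/2$ to each conditional distribution $\rho(\cdot\mid M)$, using the anchors for $M$. Each such distribution uses a single matching, so hiding it makes no difference. Add the resulting measures with weights $\rho(M)$, and announce $M$. Call the sum $\nu$.

The marginal of $\nu$ has the same support as $\rho$ and tends to $\rho$ as $\delta\to0$. Multiply $\nu$ by $\rho(\omega,M)/\nu(\omega,M)$. This gives a policy with outcome exactly $\rho$. For small $\delta$, it is $\varepsilon$-negotiation-proof by (R) and Lemma 4.6. ∎

*Proof of Theorem 4.5.* Necessity follows from single-cell deals, as above. For sufficiency, let the source of every pair be its member in $A$. Let $q_{m,f}$ be a belief under which $m$ is her favorite, and take $\beta_z=0$ for all $z$. Apply Lemma 4.7 and multiply the resulting measure by $\mu(\omega)/\nu(\omega)$. These factors tend to $1$ as $\delta\to0$, so (R) and Lemma 4.6 finish the proof. ∎

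## 5 Computing Optimal Policies for Negotiating Agents

For a set $\mathcal N$ of matchings, consider the supremum of the utility over $\varepsilon$-negotiation-proof policies that use only matchings in $\mathcal N$. Let $\mathrm{OPT}(\mathcal N)$ be its limit as $\varepsilon\to0$, with the supremum of the empty set taken to be $-\infty$.

**Theorem 5.1.** *With announced matchings:*

1. *implementability of an explicitly given outcome can be decided in polynomial time;*
2. *$\mathrm{OPT}(\mathcal N)$ can be computed in polynomial time for any given list $\mathcal N$;*
3. *when $\mathcal N$ is the set of all matchings, deciding whether $\mathrm{OPT}(\mathcal N)$ reaches a given threshold is NP-complete.*

*Part 2 also holds for hidden matchings if side $A$ has no dominated options.*

*Proof.* A split is a solution to a system of linear inequalities. So is an anchor, once its member is chosen. Part 1 follows from Theorem 4.4.

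For part 2, in the announced case, first discard the matchings that are not anchored in $\Omega$. Then solve the linear program
$$\max\ \sum_{\omega,M}\rho(\omega,M)\,u(M\mid\omega)\quad\text{subject to}\quad\rho\ge0,\quad\sum_M\rho(\omega,M)=\mu(\omega)\ \ \forall\omega,\quad\rho\text{ splits}. \tag{3}$$

Every feasible $\rho$ is approached by outcomes of $\varepsilon$-negotiation-proof policies. In the hidden case this is the construction for Theorem 4.5. In the announced case, use the construction for Theorem 4.4, with the final factor $\mu(\omega)/\nu(\omega)$.

Conversely, take near-optimal policies with $\varepsilon\to0$ whose outcomes converge to some $\rho$. The necessity arguments show that $\rho$ splits and, in the announced case, that its matchings are anchored in $\Omega$. Thus (3) has value $\mathrm{OPT}(\mathcal N)$.

For part 3, fix the beliefs $\rho(\cdot\mid M)$ of an optimal solution and optimize over the weights of the matchings. This preserves splits and involves only $|\Omega|$ equality constraints. So at most $|\Omega|$ matchings are needed, and their list is an NP certificate. With one world, (3) is maximum-weight stable matching with ties, which is NP-hard (Iwama et al., 1999). ∎

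### 5.1 Random Markets

**Theorem 5.2.** *There is a constant $C$ with the following property. Let $\mu$ be uniform on $d=\lceil C\log n\rceil$ worlds, and let all agents' values be independent and uniform on $[0,1]$. With probability at least $1-1/n$:*

1. *for every perfect matching $M$, some $0$-negotiation-proof policy always selects $M$;*
2. *at most $2^{O(n)}$ matchings are used by stable public policies.*

In particular, a principal whose utilities do not depend on the world attains the unconstrained optimum, which she can find by maximum-weight bipartite matching.

*Proof.* For part 1, fix a pair $\{x,y\}$ and partners $m\ne y$ and $m'\ne x$. In each world, blame the agent with the smaller gain. The two gains are independent, identically distributed, continuous and symmetric about $0$. So $\mathbb E[\Delta_{xy}\mathbf 1\{\Delta_{xy}<\Delta_{yx}\}]=-2c$ for an absolute constant $c>0$. By Hoeffding's inequality, the corresponding averages over the worlds are at most $-c$ for both agents, except with probability $e^{-\Omega(d)}$.

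Next fix $a\in A$ and $b\in B$, and consider the worlds in which $v_a(b\mid\omega)>3/4$. Except with probability $ne^{-\Omega(d)}$, there are at least $d/8$ of them, and the average value of $a$ for every other partner over these worlds is at most $2/3$. For large $C$, a union bound makes all these events hold together.

Put $\varepsilon=\min\{c,1/12\}$. Given $M$, raise every agent's values for her non-partners by $\varepsilon$. The prior still splits for every pair. The beliefs just found still make each partner of an agent in $A$ her favorite, so they provide anchors. Theorem 4.4 gives an $\varepsilon$-negotiation-proof policy in the modified market. It is $0$-negotiation-proof in the original market.

For part 2, preferences under a common belief are determined by the signs of at most $n^3$ linear forms on $\mathbb R^d$. These forms have $n^{O(d)}$ sign patterns.

Almost surely, the indifference classes $I_1,I_2,\dots$ of all agents satisfy $\sum_i(|I_i|-1)\le d-1$ at every belief. Otherwise the belief would be orthogonal to $d$ differences of value vectors, taken along disjoint paths, and such differences are almost surely linearly independent. Hence the ties can be broken in at most $\prod_i|I_i|!\le d!$ ways.

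Every stable matching remains stable under some tie-breaking. A strict preference profile has $2^{O(n)}$ stable matchings (Karlin, Oveis Gharan and Weber, 2018). The total is $n^{O(d)}\,d!\,2^{O(n)}=2^{O(n)}$. ∎

## 6 Conclusion

The difficulty of private persuasion depends on what agents do with their signals. If they act on their own beliefs, stabilizing a single matching is EXP-complete, and neither hiding the matching nor sharing signals between partners changes this. If they negotiate in pairs, the problem separates into linear conditions. What remains hard is the choice among matchings, as it already is without uncertainty.

Three questions are left open. For hidden matchings with dominated options, we have shown that splitting is necessary, but we have no exact analogue of the anchor condition. Our negotiation-proof policies use countably many signals, and we do not know when finitely many suffice. Finally, we considered only deviations by pairs. Larger groups can observe the blame in several pairs at once, so they require a different argument.
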